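\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{restate}[1]
{\begin{trivlist}\item[\hskip\labelsep{\bfseries #1.}]\itshape}{\end{trivlist}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\HFhat}{\widehat{\mathit{HF}}}
\numberwithin{equation}{section}

\title[Stein fillable fibered knots]{Stein fillable fibered knots and homotopy ribbon concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
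A fibered knot that supports the tight contact structure on $S^3$ is minimal under homotopy ribbon concordance, by a theorem of Baker. We show that this does not extend to homology spheres: every fibered knot in a homology sphere lies below infinitely many hyperbolic fibered knots supporting Stein fillable contact structures. In the other direction, a fibered knot with nonzero contact invariant has no proper fibered predecessor in its own homology sphere under strong homotopy ribbon concordance.
\end{abstract}

\maketitle

\section{Introduction}

Two knots $J\subset Y_-$ and $K\subset Y_+$ in integral homology spheres are \emph{homology concordant} if they cobound a smooth annulus in a smooth homology cobordism from $Y_-$ to $Y_+$. Let $E_J$, $E_K$ and $E$ denote the exteriors of the two knots and of the annulus. The concordance is \emph{homotopy ribbon}, and we write $J\leq K$, if
\[
\pi_1(E_J)\to\pi_1(E)\ \text{ is injective}\qquad\text{and}\qquad \pi_1(E_K)\to\pi_1(E)\ \text{ is surjective}.
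\]
It is \emph{strongly homotopy ribbon}, and we write $J\leq_s K$, if $E$ is obtained from $E_J\times I$ by attaching only $1$- and $2$-handles. Ribbon concordances in $S^3\times I$ have this property, and Gordon's argument \cite[Lemma~3.1]{Gordon} shows that $J\leq_s K$ implies $J\leq K$. We regard two knots as the same if the corresponding pairs are orientation-preservingly diffeomorphic. A fibered knot $K$ is \emph{minimal} if it is the only fibered knot $J$ with $J\leq K$.

Building on work of Casson and Gordon \cite{CG}, Miyazaki \cite{Miyazaki} showed that a connected sum of minimal prime fibered knots in homology spheres can be homotopically ribbon only if the summands cancel in pairs. Criteria for minimality therefore give obstructions to being ribbon. Baker \cite[Lemma~2]{Baker} found such a criterion in contact geometry: a fibered knot that supports the tight contact structure on $S^3$ is minimal. He deduced that $K_0\mathbin{\#}-K_1$ is not ribbon when $K_0$ and $K_1$ are distinct knots of this kind, and conjectured that two such knots are never concordant. Hom and Park \cite{HP} extended the criterion to all fibered knots in $S^3$ whose genus is detected by the immersed curve invariant $\gamma_0$.

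The theorems of Casson--Gordon and Miyazaki hold in every homology sphere, and every fibered knot $K$ supports a contact structure $\xi_K$. This leads to a question that goes back to Baker's note: is a fibered knot in a homology sphere minimal whenever $\xi_K$ is tight?

In this article, we answer the question in the negative. In fact, tightness of $\xi_K$ puts no restriction at all on the fibered knots that can lie below $K$. We call $K$ \emph{Stein fillable} if $\xi_K$ is, and we recall that Stein fillable contact structures are tight.

\begin{theorem}\label{thm:main}
Let $J$ be a fibered knot of genus $h$ in a homology sphere, and let $r$ be an integer with $2r>h$. Then there are infinitely many Stein fillable fibered knots $K$ of genus $h+2r$ in homology spheres such that $J\leq_s K$. Both the knots and the homology spheres can be taken to be hyperbolic.
\end{theorem}

For the proof, we follow Casson and Gordon in building the concordance as the mapping torus of a diffeomorphism of a compression body. The monodromy on the inner boundary is prescribed, and the monodromy on the outer boundary has to be a product of right-handed Dehn twists. The main point is that such a product on the outer boundary can induce a \emph{left-handed} boundary twist on the inner one.

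As a consequence, the analogues of Baker's theorem and of his conjecture both fail for homology spheres. Recall that a knot is \emph{homotopically ribbon} if it bounds a smooth disk in a homology ball so that the knot group surjects onto the group of the disk.

\begin{corollary}\label{cor:classes}
Every homology concordance class that contains a fibered knot contains an infinite family of hyperbolic Stein fillable fibered knots such that $K\mathbin{\#}-K'$ is homotopically ribbon for all $K$ and $K'$ in the family.
\end{corollary}

For instance, there are Stein fillable fibered knots of genus three that are homology concordant to the left-handed trefoil, and others that are homology concordant to the figure-eight knot. Fixing the contact manifold does not restore uniqueness:

\begin{corollary}\label{cor:fixed}
For every fibered knot $J$ in a homology sphere, there is a Stein fillable contact homology sphere $(Y,\xi)$ containing fibered knots $L_1,L_2,\dots$ that support $\xi$ and satisfy $J\leq_s L_p$ for all $p$, such that no two of them are concordant in $Y\times I$.
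\end{corollary}

Two remarks are in order. First, when $J$ is the unknot, composing the monodromy of the square knot with many boundary twists already gives a non-minimal Stein fillable fibered knot (see Example~\ref{ex:square}). This does not work for nontrivial $J$, because the boundary twists change $J$ as well. Second, the knots in Theorem~\ref{thm:main} never lie in $S^3$, so our results do not decide Baker's conjecture in its original form.

The change of ambient manifold is in fact unavoidable. Let $c(\xi)\in\HFhat(-Y)$ be the Ozsv\'ath--Szab\'o contact invariant \cite{OScontact}, and let $c^+(\xi)$ be its image in $\HF^+(-Y)$. Both are nonzero when $\xi$ is Stein fillable. The following proposition records what survives of Baker's criterion.

\begin{proposition}\label{prop:minimal}
Let $J\subset Y_-$ and $K\subset Y_+$ be distinct fibered knots in homology spheres.
\begin{enumerate}
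\item If $J\leq K$ and $c^+(\xi_K)\neq 0$, then $c^+(\xi_K)$ is not in the image of $U^n$ for large $n$.
\item If $J\leq_s K$ and $c(\xi_K)\neq 0$, then $\dim\HFhat(Y_-)<\dim\HFhat(Y_+)$. In particular, $Y_-$ and $Y_+$ are not diffeomorphic.
\end{enumerate}
\end{proposition}

By the first part, a Stein fillable fibered knot is minimal if it lies in an L-space. It is also minimal if its contact structure is planar, since $c^+$ then lies in the image of every power of $U$ \cite[Theorem~1.2]{OSS}. The proof follows the strategy of \cite{Baker,HP}, in which a concordance invariant that detects the genus is combined with a rigidity lemma of Gordon. It says nothing when the contact invariant vanishes, and we leave that case open:

\begin{question}
Are there distinct fibered knots $J\leq_s K$ in the same homology sphere such that $\xi_K$ is tight?
\end{question}

\subsection*{Organization}
Section~\ref{sec:background} collects the facts we need about positive monodromies and compression bodies. Section~\ref{sec:main} contains the proofs of Theorem~\ref{thm:main} and its corollaries, and Section~\ref{sec:floer} contains the proof of Proposition~\ref{prop:minimal}.

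\section{Background on monodromies and compression bodies}\label{sec:background}

Let $\Sigma$ be a compact oriented surface of genus $k$ with connected boundary, and let $\Mod(\Sigma)$ be its mapping class group relative to the boundary. Our general reference is \cite{FM}. We write $\tau_c$ for the right-handed Dehn twist about a curve $c$. The boundary twist $\tau_{\partial\Sigma}$ is central.

We call a mapping class \emph{positive} if it is a possibly empty product of right-handed Dehn twists about nonseparating curves. Products and conjugates of positive classes are positive. An open book with positive monodromy supports a Stein fillable contact structure \cite{LP,AO,Giroux}.

Suppose that $k\geq 1$, and let $c_1,\dots,c_{2k}$ be a chain in $\Sigma$. That is, consecutive curves meet once and all other pairs are disjoint. The chain relation \cite[Proposition~4.12]{FM} reads
\begin{equation}\label{eq:chain}
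\tau_{\partial\Sigma}=(\tau_{c_1}\cdots\tau_{c_{2k}})^{4k+2}.
\end{equation}
It has the following well-known consequence.

\begin{lemma}\label{lem:boundary}
For every $f\in\Mod(\Sigma)$, there is an $N\geq 0$ such that $f\tau_{\partial\Sigma}^N$ is positive.
\end{lemma}

\begin{proof}
If $k=0$, the group is trivial. Otherwise $\tau_{c_1}^{-1}\tau_{\partial\Sigma}$ is positive by \eqref{eq:chain}. After conjugating, we see that $\tau_c^{-1}\tau_{\partial\Sigma}$ is positive for every nonseparating curve $c$. The lemma follows, since twists about such curves generate $\Mod(\Sigma)$ and $\tau_{\partial\Sigma}$ is central.
\end{proof}

We will use the fractional Dehn twist coefficient $t(f)$ only to recognize hyperbolic manifolds. It has the following properties.
\begin{itemize}
\item We have $t(f^n)=n\,t(f)$ and $|t(ff')-t(f)-t(f')|\leq 1$ \cite[Section~4]{IK}.
\item If $f$ is positive and pseudo-Anosov, then $t(f)>0$ \cite{HKM}.
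\item If $f$ is pseudo-Anosov and $t(f)>4$, then the closed manifold with open book $(\Sigma,f)$ is hyperbolic \cite[Section~8]{IK}.
\end{itemize}

Next, let $F$ be a compact oriented surface with connected boundary. Let $C$ be a \emph{compression body} obtained from $F\times I$ by attaching $k$ orientable $1$-handles to $F\times\{1\}$. Its boundary consists of the \emph{inner boundary} $F=F\times\{0\}$, the \emph{vertical boundary} $\partial F\times I$, and the \emph{outer boundary} $S$. The construction in the next lemma is due to Casson and Gordon \cite{CG}; see also \cite{Miyazaki} and \cite[Section~2]{AR}.

\begin{lemma}\label{lem:compress}
Let $J$ be a fibered knot in a homology sphere $Y_-$, with fiber $F$ and monodromy $\varphi$. Let $\Phi$ be a diffeomorphism of $C$ that is the identity on the vertical boundary and restricts to $\varphi$ on $F$ and to $f$ on $S$. Suppose that $\Phi_*-\id$ is an automorphism of $H_1(C,F;\Z)$. Then the binding $K$ of the open book $(S,f)$ lies in a homology sphere $Y_+$, and $J\leq_s K$.
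\end{lemma}

\begin{proof}
We may assume that $\Phi$ is a product on a collar of $F$. Let $E$ be the mapping torus of $\Phi$. Gluing $\partial F\times I\times D^2$ to $E$ along $\partial F\times I\times S^1$ gives a cobordism $W$ from $Y_-$ to the manifold $Y_+$ with open book $(S,f)$. The annulus $\partial F\times I\times\{0\}$ joins $J$ to $K$ and has exterior $E$.

Write $E$ as the union of the parts lying over two complementary arcs of the circle. Each $1$-handle of $C$ contributes a four-dimensional $1$-handle over the first arc and a $2$-handle over the second. Hence $E$ is obtained from $E_J\times I$ by attaching $k$ $1$-handles and $k$ $2$-handles.

The groups $H_*(C,F;\Z)$ are concentrated in degree one. The Wang sequence and the hypothesis therefore give $H_*(E,E_J;\Z)=0$. By excision $H_*(W,Y_-;\Z)=0$, and by duality $H_*(W,Y_+;\Z)=0$. Thus $W$ is a homology cobordism.
\end{proof}

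A \emph{meridian} is an essential simple closed curve in $S$ that bounds a disk in $C$. The twist about a meridian extends over $C$ as a twist along the disk. This extension is the identity on the inner and vertical boundaries, and it acts trivially on $H_1(C,F;\Z)$.

\begin{example}\label{ex:square}
Let $(\Sigma,\psi)$ be the open book of the trefoil. The map $\psi\times\id$ of the handlebody $\Sigma\times I$ is the identity on a disk in $\partial\Sigma\times I$. On the rest of the boundary it restricts to the monodromy $\rho$ of the square knot. We may view $\Sigma\times I$ as a compression body whose inner boundary is a disk. Twisting along the vertical boundary changes neither the mapping class on this disk nor the action on homology. By Lemmas~\ref{lem:boundary} and~\ref{lem:compress}, the product of $\rho$ with enough boundary twists is the monodromy of a Stein fillable fibered knot of genus two that lies above the unknot.
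\end{example}

\section{Proof of the main theorem}\label{sec:main}

Throughout this section, $J$ is a fibered knot of genus $h$ in a homology sphere, with fiber $F$ and monodromy $\varphi$, and $r$ is an integer with $2r>h$.

We begin by fixing a compression body. Let $d=\partial F$, and let $a$ be a parallel copy of $d$ in the interior of $F$. The curve $a$ cuts $F$ into a surface $F_0$ of genus $h$ and an annulus $A$. We take $\varphi$ to be supported in $F_0$. Let $(\Sigma,\psi)$ be the open book of the torus knot $T_{2,2r+1}$, and let $H=\Sigma\times I$, a handlebody of genus $2r$. Define
\[
C=(F\times I)\mathbin{\natural}H,
\]
where the boundary connected sum identifies a disk in the interior of $A\times\{1\}$ with a disk in $\partial\Sigma\times I$. Let $b$ be the boundary of this disk. The outer boundary of $C$ is
\[
S=F_0\cup Q\cup P,
\]
where $Q$ is a pair of pants with boundary $a\cup b\cup d$, and $P\subset\partial H$ is a surface of genus $2r$ with boundary $b$. The genus of $S$ is
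\[
G=h+2r\geq 2h+1.
\]

Call $f\in\Mod(S)$ \emph{admissible} if it extends to a diffeomorphism $\Phi$ of $C$ that satisfies the hypotheses of Lemma~\ref{lem:compress}. The product of an admissible class with twists about meridians is again admissible.

\begin{lemma}\label{lem:twice}
The class $\tau_a^{-2}\tau_d\in\Mod(S)$ is positive.
\end{lemma}

\begin{proof}
Choose a chain $c_1,\dots,c_{2G}$ in $S$ whose first $2h$ curves form a chain in $F_0$. Put
\[
x=\tau_{c_1}\cdots\tau_{c_{2h}},\qquad y=\tau_{c_{2h+1}}\cdots\tau_{c_{2G}},\qquad n=4G+2.
\]
By \eqref{eq:chain}, we have $\tau_d=(xy)^n$ and $\tau_a=x^{4h+2}$. (When $h=0$, both $x$ and $\tau_a$ are trivial.) Moving every copy of $x$ in $(xy)^n$ to the left gives
\[
\tau_a^{-2}\tau_d=x^{\,n-(8h+4)}\,\bigl(x^{-(n-1)}yx^{n-1}\bigr)\cdots\bigl(x^{-1}yx\bigr)\,y .
\]
Since $G\geq 2h+1$, the exponent $n-(8h+4)$ is positive. Hence every factor on the right is positive.
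\end{proof}

\begin{lemma}\label{lem:positive}
There is a positive admissible class in $\Mod(S)$.
\end{lemma}

\begin{proof}
Let $\rho$ be the restriction of $\psi\times\id$ to $P$. We regard $\varphi$ and $\rho$ as elements of $\Mod(S)$ supported in $F_0$ and $P$, respectively. The five classes $\varphi$, $\rho$, $\tau_a$, $\tau_b$ and $\tau_d$ commute with one another. Applying Lemma~\ref{lem:boundary} to $F_0$ and to $P$, choose $N,M\geq 0$ so that $\varphi\tau_a^N$ and $\rho\tau_b^M$ are positive. Set
\begin{equation}\label{eq:f}
f=\bigl(\varphi\tau_a^N\bigr)\bigl(\rho\tau_b^M\bigr)\bigl(\tau_a^{-2}\tau_d\bigr)^N
=\varphi\,\rho\,\tau_b^M\,\bigl(\tau_a^{-1}\tau_d\bigr)^N .
\end{equation}
The first expression and Lemma~\ref{lem:twice} show that $f$ is positive. To see that $f$ is admissible, we extend each factor of the second expression over $C$, keeping the vertical boundary fixed. We identify $H_1(C,F;\Z)$ with $H_1(H;\Z)=H_1(\Sigma;\Z)$.
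\begin{itemize}
\item The class $\varphi$ extends as $\varphi\times\id$ on $F_0\times I$. This restricts to $\varphi$ on the inner boundary and is the identity on $H$.
\item The class $\rho$ extends as $\psi\times\id$ on $H$. This is the identity on the inner boundary and acts by $\psi_*$ on $H_1(C,F;\Z)$.
\item The curve $b$ is a meridian, so $\tau_b$ extends as a twist along a disk.
\item The twists $\tau_a$ and $\tau_d$ extend as twists along $a\times I$ and along a parallel copy of $d\times I$. Both extensions are the identity on $H$. The curves $a$ and $d$ are parallel in the inner boundary, so the extension of $\tau_a^{-1}\tau_d$ restricts to the trivial element of $\Mod(F)$.
\end{itemize}
Thus $f$ has an extension that restricts to $\varphi$ on $F$ and acts by $\psi_*$ on $H_1(C,F;\Z)$. Finally, $\det(\psi_*-\id)=\pm\Delta_{T_{2,2r+1}}(1)=\pm1$.
\end{proof}

The class \eqref{eq:f} is reducible. We will make it pseudo-Anosov by multiplying it by twists about meridians.

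\begin{lemma}\label{lem:pA}
There is a pseudo-Anosov class $\theta\in\Mod(S)$ that is a product of right-handed twists about nonseparating meridians.
\end{lemma}

\begin{proof}
We first claim that no essential nonperipheral curve $c\subset S$ has zero geometric intersection with every nonseparating meridian. Suppose that $c$ is such a curve. Since $H$ has genus at least two, there are disjoint meridians $m_1$ and $m_2$ with independent homology classes. Let $m_3$ be a band sum of $m_1$ and $m_2$, disjoint from both. Any two of these three curves have independent homology classes, so cutting $S$ along $m_i\cup m_j$ gives a connected surface $S_{ij}$ with five boundary components.

Consider the curves in $S_{ij}$ that bound a pair of pants together with one copy of $m_i$ and one copy of $m_j$. Each is a band sum of $m_i$ and $m_j$, and hence a nonseparating meridian. These curves form a nonempty set that is invariant under the mapping class group of $S_{ij}$ relative to its boundary. That group contains pseudo-Anosov classes, so the curves fill $S_{ij}$. It follows that $c$ is isotopic to $m_i$ or to $m_j$. This cannot hold for all three pairs $\{i,j\}$, which proves the claim.

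Let $\mathcal T$ be the group generated by the twists about nonseparating meridians. If $\mathcal T$ preserved a finite set of curves, then a nonzero power of each of these twists would fix each curve in the set, contrary to the claim. Thus $\mathcal T$ is irreducible, and it is infinite modulo boundary twists. By Ivanov's theorem \cite{Ivanov}, it contains a pseudo-Anosov class $\theta_0$.

Let $\alpha$ be a nonseparating meridian. Since $\theta_0$ extends over $C$, the curve $\beta=\theta_0^k(\alpha)$ is also a nonseparating meridian, and $\alpha\cup\beta$ fills $S$ for large $k$. In Thurston's construction \cite[Theorem~14.1]{FM}, the class $\theta=\tau_\alpha^3\tau_\beta^3$ is represented by a matrix of trace $2-9\,i(\alpha,\beta)^2<-2$. Hence $\theta$ is pseudo-Anosov.
\end{proof}

We can now prove the main theorem, which we restate.

\begin{restate}{Theorem~\ref{thm:main}}
Let $J$ be a fibered knot of genus $h$ in a homology sphere, and let $r$ be an integer with $2r>h$. Then there are infinitely many Stein fillable fibered knots $K$ of genus $h+2r$ in homology spheres such that $J\leq_s K$. Both the knots and the homology spheres can be taken to be hyperbolic.
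\end{restate}

\begin{proof}
Take $f$ from Lemma~\ref{lem:positive} and $\theta$ from Lemma~\ref{lem:pA}. The curve graph of $S$ is Gromov hyperbolic, and a mapping class acts on it loxodromically if and only if it is pseudo-Anosov \cite{MM}. Let $\theta^+$ and $\theta^-$ be the attracting and repelling fixed points of $\theta$ at infinity. They are filling laminations, so neither is fixed by the twist about a nonseparating meridian $\alpha$. After replacing $f$ by $\tau_\alpha f$ if necessary, we may therefore assume that $f(\theta^+)\neq\theta^-$.

For $n\geq 0$, the class $f_n=\theta^nf$ is positive and admissible. By Lemma~\ref{lem:compress}, the binding $K_n$ of $(S,f_n)$ is a Stein fillable fibered knot of genus $h+2r$ in a homology sphere $Y_n$, and $J\leq_s K_n$.

Fix a vertex $o$ of the curve graph. As $n\to\infty$, the vertices $f_n(o)$ and $f_n^{-1}(o)$ converge to the distinct points $\theta^+$ and $f^{-1}(\theta^-)$. Their Gromov product at $o$ is therefore bounded, while the distance from $o$ to $f_n(o)$ tends to infinity. It follows that $f_n$ is loxodromic for large $n$, and that its stable translation length tends to infinity.

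Hence, for large $n$, the class $f_n$ is pseudo-Anosov and $K_n$ is hyperbolic by Thurston's theorem on mapping tori. A fibered knot determines its monodromy up to conjugation and inversion, so the translation lengths show that infinitely many of the $K_n$ are distinct. Finally,
\[
t(f_n)\geq n\,t(\theta)+t(f)-1
\]
and $t(\theta)>0$, so $Y_n$ is hyperbolic for large $n$.
\end{proof}

For the corollaries, note that $\leq_s$ is preserved by mirroring, connected sum and cabling. In each case the new concordance exterior is built from the same handles as the old ones.

\begin{restate}{Corollary~\ref{cor:classes}}
Every homology concordance class that contains a fibered knot contains an infinite family of hyperbolic Stein fillable fibered knots such that $K\mathbin{\#}-K'$ is homotopically ribbon for all $K$ and $K'$ in the family.
\end{restate}

\begin{proof}
Apply Theorem~\ref{thm:main} to a fibered knot $J\subset Y$ in the class. Any two of the resulting knots satisfy $J\mathbin{\#}-J\leq_s K\mathbin{\#}-K'$. The knot $J\mathbin{\#}-J$ bounds the product disk in the homology ball $(Y\smallsetminus\operatorname{int}B^3)\times I$. The exterior of this disk is $E_J\times I$, and the group of $J\mathbin{\#}-J$ surjects onto its fundamental group. Glue the disk to the concordance. By van Kampen's theorem, the group of $K\mathbin{\#}-K'$ surjects onto the group of the resulting disk.
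\end{proof}

\begin{restate}{Corollary~\ref{cor:fixed}}
For every fibered knot $J$ in a homology sphere, there is a Stein fillable contact homology sphere $(Y,\xi)$ containing fibered knots $L_1,L_2,\dots$ that support $\xi$ and satisfy $J\leq_s L_p$ for all $p$, such that no two of them are concordant in $Y\times I$.
\end{restate}

\begin{proof}
By Theorem~\ref{thm:main}, there are Stein fillable fibered knots $K$ above $J$ and $K'$ above the unknot, with $g(K')=2$. Let $(Y,\xi)$ be the connected sum of their contact manifolds, which is Stein fillable. Set
\[
L_p=K\mathbin{\#}K'_{p,1},
\]
where $K'_{p,1}$ is the cable that winds $p$ times longitudinally. A positive cable of a fibered knot is fibered and supports the same contact structure \cite{BEV}, so $L_p$ supports $\xi$. The $(p,1)$-cable of the unknot is the unknot, so $J\leq_s L_p$.

The genera $g(L_p)=g(K)+2p$ are distinct. Since $c(\xi)\neq0$ and the product cobordism induces an isomorphism on $\HFhat$, Lemma~\ref{lem:kill} below shows that no two of the $L_p$ are concordant in $Y\times I$.
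\end{proof}

\section{Proof of Proposition~\ref{prop:minimal}}\label{sec:floer}

We need two lemmas. The first is Gordon's rigidity lemma \cite[Lemma~3.4]{Gordon}. He states it for ribbon concordances in $S^3\times I$, so we include the argument in our setting.

\begin{lemma}\label{lem:gordon}
If $J\leq K$ are distinct fibered knots in homology spheres, then $g(J)<g(K)$.
\end{lemma}

\begin{proof}
Let $\Lambda=\Q[t^{\pm1}]$, and use tildes for infinite cyclic covers. The $\Lambda$-modules $H_*(E,E_K;\Lambda)$ are torsion because $H_*(E,E_K;\Q)=0$, and $H_1(E,E_K;\Lambda)=0$ because $\pi_1(E_K)\to\pi_1(E)$ is surjective. Duality and the universal coefficient theorem then give $H_2(E,E_J;\Lambda)=0$. Consequently $H_2(\widetilde E;\Q)=0$, and we have
\[
H_1(\widetilde E_J;\Q)\hookrightarrow H_1(\widetilde E;\Q)\twoheadleftarrow H_1(\widetilde E_K;\Q).
\]
The outer terms have dimensions $2g(J)$ and $2g(K)$, so $g(J)\leq g(K)$.

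Suppose that the genera are equal. Then $\pi_1(\widetilde E_K)\to\pi_1(\widetilde E)$ is an isomorphism on rational $H_1$ and a surjection on rational $H_2$. By Stallings' theorem \cite{Stallings}, its kernel lies in every term of the rational lower central series of the free group $\pi_1(\widetilde E_K)$, and so is trivial. Thus $\pi_1(E_K)\to\pi_1(E)$ is an isomorphism.

Since $E_K$ is aspherical, there is a retraction $E\to E_K$ that is the projection on the boundary piece $T^2\times I$. It restricts to a degree one map $E_J\to E_K$ that is a meridian-preserving homeomorphism on the boundary. This map is surjective on $\pi_1$ because it has degree one, and injective on $\pi_1$ because $J\leq K$. By Waldhausen's theorem \cite{Waldhausen}, the knots $J$ and $K$ are the same, a contradiction.
\end{proof}

The second lemma is a direct consequence of work of Hedden and Raoux \cite{HR}. We take Floer homology with coefficients in $\Z/2$. For a knot $K$ in a homology sphere $Y$ and a nonzero class $x\in\HFhat(Y)$, let $\tau_x(K)$ be the least level of the Alexander filtration that contains a cycle representing $x$. Since knot Floer homology vanishes below Alexander grading $-g(K)$, we have $\tau_x(K)\geq -g(K)$. The relative adjunction inequality \cite[Theorem~1]{HR} has the following special case: if $K_1$ and $K_2$ cobound a smooth annulus in a homology cobordism whose map on $\HFhat$ sends $x$ to $y\neq0$, then
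\begin{equation}\label{eq:HR}
\tau_y(K_2)\leq\tau_x(K_1).
\end{equation}

\begin{lemma}\label{lem:kill}
Suppose that $J\subset Y_-$ and $K\subset Y_+$ cobound a smooth annulus in a homology cobordism $W$, that $K$ is fibered, and that $g(J)<g(K)$. View $W$ as a cobordism from $-Y_+$ to $-Y_-$. Then the induced map
\[
\widehat F\colon\HFhat(-Y_+)\to\HFhat(-Y_-)
\]
sends $c(\xi_K)$ to zero.
\end{lemma}

\begin{proof}
By definition \cite{OScontact}, the class $x=c(\xi_K)$ is represented by a cycle in filtration level $-g(K)$ for the knot $K$ in $-Y_+$. If $y=\widehat F(x)$ were nonzero, then \eqref{eq:HR} would give
\[
-g(J)\leq\tau_y(J)\leq\tau_x(K)=-g(K),
\]
contrary to the hypothesis.
\end{proof}

\begin{restate}{Proposition~\ref{prop:minimal}}
Let $J\subset Y_-$ and $K\subset Y_+$ be distinct fibered knots in homology spheres.
\begin{enumerate}
\item If $J\leq K$ and $c^+(\xi_K)\neq 0$, then $c^+(\xi_K)$ is not in the image of $U^n$ for large $n$.
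\item If $J\leq_s K$ and $c(\xi_K)\neq 0$, then $\dim\HFhat(Y_-)<\dim\HFhat(Y_+)$. In particular, $Y_-$ and $Y_+$ are not diffeomorphic.
\end{enumerate}
\end{restate}

\begin{proof}
Let $W$ be the homology cobordism that contains the concordance. In both cases, Lemmas~\ref{lem:gordon} and~\ref{lem:kill} give $\widehat F(c(\xi_K))=0$.

For (1), naturality shows that the corresponding map $F^+$ on $\HF^+$ sends $c^+(\xi_K)$ to zero. On the other hand, a homology cobordism induces a grading-preserving isomorphism on $\HF^\infty$, and its two ends have the same $d$-invariant \cite[Section~9]{OSgraded}. Hence $F^+$ is injective on the image of $U^n$ for large $n$, and the nonzero class $c^+(\xi_K)$ cannot lie in that image.

For (2), the cobordism $W$ is obtained from $Y_-\times I$ by attaching the $1$- and $2$-handles of $E$. Daemi, Lidman, Vela-Vick and Wong \cite{DLVW} proved that a homology cobordism of this kind induces an injection $\HFhat(Y_-)\to\HFhat(Y_+)$. The map $\widehat F$ is dual to this injection \cite[Theorem~3.5]{OSfour}, so it is surjective. Its kernel contains the nonzero class $c(\xi_K)$, and the inequality follows.
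\end{proof}

\end{document}
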